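\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\tri}{\triangle}
\newcommand{\ttri}{\widetilde{\triangle}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\nL}{\|L\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Pseudo-Anosov dynamics on real higher laminations}
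\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real tropical points of the Fock--Goncharov moduli space $\A_{G,\Sigma}$ are the higher rank analogues of measured laminations. We determine the dynamics of pseudo-Anosov mapping classes on them, for every simple group $G$ and every punctured surface $\Sigma$. The dynamics is north--south, with two simplices in place of two points: the invariant laminations weighted by a Weyl chamber. We also show that orbits of the whole mapping class group accumulate at infinity only on chamber-valued measured laminations, that a generic pseudo-Anosov class is linear over a map of finite order near the interior of its attracting simplex, and that the algebraic entropy is the logarithm of the stretch factor in all Lie types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

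\subsection{Measured laminations and mapping classes}
Thurston's study of mapping classes rests on their action on measured laminations \cite{FLP}. A pseudo-Anosov class $\phi$ has a stretch factor $\lambda>1$ and two measured laminations $F^\pm$ with $\phi F^\pm=\lambda^{\pm1}F^\pm$. Its iterates carry every projective lamination other than $[F^-]$ towards $[F^+]$. This is its \emph{north--south dynamics}.

On a punctured surface, measured laminations are the real tropical points of a cluster variety \cite{PP93,FG07}. Ishibashi and Kano \cite{IK19,IK20} translated the north--south dynamics into the stabilization of signs of tropical coordinates. They deduced that the cluster transformation of a generic pseudo-Anosov class has algebraic entropy $\log\lambda$.

\subsection{Laminations of higher rank}
For any simply connected simple group $G$, the moduli space $\A_{G,\Sigma}$ of decorated twisted local systems has a positive structure invariant under the mapping class group $\MC(\Sigma)$ \cite{FG06}. Its tropical points are called bounded higher laminations. Le \cite{Le16} interprets them in affine buildings. Webs describe the integral or rational points in rank two: see Douglas--Sun \cite{DS20} for $\mathfrak{sl}_3$ and Ishibashi--Sun--Yuasa \cite{ISY} for $\mathfrak{sp}_4$.

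Limits of mapping class group orbits are typically irrational, so they lie outside these models. Kano \cite{Kan23} asks for a higher analogue of train tracks that would reach such points. Geodesic currents \cite{MZ19,BIPP} control the lengths of closed curves along an orbit, but convergence of tropical points also involves the coordinates inside the triangles. To our knowledge, the dynamics on the tropical space has been described only in rank one.

\subsection{Main statements}
Let $\fa$ be the real span of the coroots, $\fa_+$ the closed dominant chamber, and $\mu^*=-w_0\mu$. The space $\A_{G,\Sigma}(\bR^\sfT)$ is the product of a space of peripheral components and a closed cone
\[
\cL=\cL(G,\Sigma),
\]
on which the Goncharov--Shen potentials vanish. For $G=SL_2$ this cone is the space of compactly supported measured laminations. Norms and differences below are taken in the coordinates of a fixed ideal triangulation $\tri$.

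Given a minimal measured lamination $F$, put $\fa_F=\fa_+$ if $F$ is orientable, and $\fa_F=\{\mu\in\fa_+\mid\mu=\mu^*\}$ otherwise. For $\mu\in\fa_F$ we construct a point $F\otimes\mu\in\cL$, depending linearly on $\mu$. For a pseudo-Anosov class $\phi$, set
\[
\Delta^\pm=\{F^\pm\otimes\mu\mid\mu\in\fa_{F^\pm}\}\subset\cL .
\]
On $\Delta^\pm$ the class $\phi$ is multiplication by $\lambda^{\pm1}$, followed by $\mu\mapsto\mu^*$ if it reverses an orientation of the leaves.

\begin{introthm}\label{thm:main}
Let $\phi$ be pseudo-Anosov. There are continuous homogeneous retractions $P^\pm\colon\cL\to\Delta^\pm$ commuting with $\phi$, and a sequence $\varepsilon_n\to0$, such that for all $L\in\cL$:
\begin{enumerate}
\item $\|\phi^{\pm n}L-\phi^{\pm n}P^\pm L\|\le\varepsilon_n\lambda^n\nL$;
\item $\|P^+L\|+\|P^-L\|$ is comparable to $\nL$, with uniform constants;
\item $P^\pm L=0$ if and only if $L\in\Delta^\mp$.
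\end{enumerate}
In particular, $\phi^{2n}$ converges to $P^+$ uniformly on compact subsets of $\bP\cL\setminus\bP\Delta^-$.
\end{introthm}

For $Sp_4$ and $G_2$ the attracting set $\bP\Delta^+$ is a segment. For $SL_3$ it is a segment when $F^+$ is orientable and a point otherwise.

The second theorem concerns the whole mapping class group. A higher lamination assigns to each ideal triangle in the universal cover a tropical triple of undecorated flags. We call this triple its \emph{honeycomb}, after the $\mathfrak{sl}_3$-case. A higher lamination is \emph{flat} if all its honeycombs vanish.

\begin{introthm}\label{thm:flat}
\leavevmode
\begin{enumerate}
\item The honeycombs of $L\in\cL$ are bounded by a constant multiple of $\nL$, uniformly over all ideal triangles.
\item The flat points of $\cL$ are exactly the compactly supported geodesic laminations with an $\fa_+$-valued transverse measure (Definition \ref{def:chamber}).
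\item If $\phi_n\in\MC(\Sigma)$ and $\|\phi_nL\|\to\infty$, every accumulation point of $[\phi_nL]$ in $\bP\cL$ is such a lamination.
\end{enumerate}
\end{introthm}

Near the attracting simplex the action can be written exactly. We use as coordinates one coweight for each corner of $\tri$, forming a vector $K$, and one honeycomb for each triangle, forming a tuple $y$.

\begin{introthm}\label{thm:linear}
Let $\phi$ be pseudo-Anosov. Choose a sequence of flips from $\tri$ to $\phi^{-1}\tri$, and assume that $F^+$ has nonzero shear coordinate at each flipped edge. On a conical neighborhood of $\{F^+\otimes\mu\mid\mu\text{ regular}\}$ we have
\[
\phi(K,y)=\big((\Lambda\otimes1_\fa)K+\Theta(y),\ \Pi y\big).
\]
Here $\Lambda$ is an integer matrix independent of $G$, the map $\Pi$ permutes and rotates the triangles, and $\Theta$ is piecewise linear.

Consequently, if $P^+L$ has regular weight, the honeycombs of $\phi^nL$ on $\tri$ are eventually periodic, and its corner coweights eventually satisfy a linear recurrence.
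\end{introthm}

The assumption on shears holds for generic pseudo-Anosov classes \cite{IK20}. Theorem \ref{thm:linear} is a higher rank form of their sign stability.

\begin{introcor}\label{cor:main}
Suppose that $\Sigma$ is not the thrice-punctured sphere.
\begin{enumerate}
\item A mapping class is pseudo-Anosov if and only if it has no nonzero periodic point in $\cL$.
\item If $\phi$ is pseudo-Anosov, the degree of $\phi^n$ in a cluster chart of $\A_{G,\Sigma}$ is comparable to $\lambda^n$. Its algebraic entropy is therefore $\log\lambda$.
\end{enumerate}
\end{introcor}

Part (2) extends the $\A$-case of \cite{IK20} to all Lie types. See \cite{Had11} for entropy on character varieties.

We treat bounded laminations on surfaces without boundary. We do not give a topological model for the non-flat real points, and we do not address the duality conjectures.

\subsection{Tools and techniques}
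\subsubsection{Tropical distances and the tripod lemma}
We use the invariants of pairs and triples of decorated flags from \cite{GS15}. Tropically, the pair invariant is a coweight-valued distance between cusps, as in \cite{Le16}. Total positivity makes it additive along paths up to a bounded error. The main estimate, Proposition \ref{prop:tripod}, says that up to a bounded error an ideal triangle carries only the three distances from its vertices to its center. No web model is needed, and the argument is the same in all types.

\subsubsection{Averaging along leaves}
The sides of $\phi^{-n}\tri$ mostly follow leaves of $F^-$. Unique ergodicity gives the tropical distance a mean value along these leaves, and this mean is the weight of $P^+L$.

To handle a vanishing mean we use a positive cross ratio, as in \cite{MZ19,BIPP}. The division into these two cases follows the strategy of Levitt--Lustig \cite{LL03} for outer space. The separation of triangle invariants from shearing data in Theorem \ref{thm:linear} is a tropical counterpart of the one in Bonahon--Dreyer \cite{BD17}.

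\section{Bounded higher laminations}

\subsection{Punctured surfaces and their triangulations}
Let $\Sigma$ be a connected oriented surface of finite type, without boundary, with at least one puncture and negative Euler characteristic. Fix a complete hyperbolic metric of finite area and put $\Gamma=\pi_1(\Sigma)$. A \emph{cusp} is a parabolic fixed point on the circle at infinity.

Fix an ideal triangulation $\tri$ without self-folded triangles, and let $\ttri$ be its lift to the universal cover. The triangles of $\ttri$ are the vertices of the \emph{dual tree}. Any finite set of cusps lies among the vertices of a finite polygon made of triangles of $\ttri$.

\subsection{Totally positive unipotent elements}
Let $G$ be split, simply connected and simple, with Cartan subgroup $H$, maximal unipotent subgroup $U$, and simple root subgroups $x_s$, $s\in S$. Write $\alpha_s$ and $\omega_s$ for the simple roots and fundamental weights. Put $\rho=\sum_s\omega_s$ and $N=\ell(w_0)$.

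For $\mu,\nu\in\fa$, we write $\mu\le\nu$ if $\nu-\mu\in\fa_+$. The meet $\mu\wedge\nu$ is the minimum in each coordinate $\la\alpha_s,\cdot\ra$.

Let $\bK$ be the ordered field of real Hahn series in an infinitely large variable $t$, with real exponents. On positive elements, $\deg$ turns products into sums and sums into maxima. Every real tropical point of a positive space is the degree of a $\bK_{>0}$-point. The degree of a positive rational function at that point depends only on the tropical point, through a homogeneous piecewise linear function.

Given a reduced word $(i_1,\dots,i_N)$ for $w_0$, each $u\in U_{>0}(\bK)$ is uniquely a product
\[
u=x_{i_1}(t_1)\cdots x_{i_N}(t_N),\qquad t_j>0 .
\]
We call $n_j=\deg t_j$ the \emph{Lusztig degrees} of $u$. Those for one reduced word determine those for all others. The set $U_{>0}$ is stable under multiplication on either side by $x_s(c)$ with $c>0$ \cite{Lus94}.

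Let $\chi_s\colon U\to\mathbb{G}_a$ be the character with $\chi_s(u)=\sum_{i_j=s}t_j$. Let $D_s=\Delta_{\omega_s,w_0\omega_s}$ be the corner generalized minor. We use two facts from \cite{BZ97,BZ01}.
\begin{itemize}
\item[(U1)] $D_s(u)=\prod_jt_j^{\la\omega_s,\gamma_j^\vee\ra}$, where $\gamma_j^\vee=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}^\vee$ runs over the positive coroots.
\item[(U2)] For an arbitrary word, $D_s(x_{j_1}(c_1)\cdots x_{j_k}(c_k))$ is a polynomial in the $c_i$ with non-negative coefficients.
\end{itemize}

Define $\kappa(u),\beta(u)\in\fa$ by
\[
\la\alpha_s,\kappa(u)\ra=-\deg\chi_s(u),\qquad \la\omega_s,\beta(u)^*\ra=\deg D_s(u).
\]
By (U1), $\beta(u)^*=\sum_jn_j\gamma_j^\vee$. By additivity of $\chi_s$ and by (U2),
\begin{equation}\label{eq:product}
\kappa(uu')=\kappa(u)\wedge\kappa(u'),\qquad
\la\rho,\beta(uu')\ra\ge\max\{\la\rho,\beta(u)\ra,\la\rho,\beta(u')\ra\}.
\end{equation}

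A telescoping sum gives $\sum_j\la\alpha_{i_j},\nu\ra\gamma_j^\vee=\nu+\nu^*$ for $\nu\in\fa$. Hence the \emph{defect}
\[
\delta(u):=-\la\rho,\beta(u)+2\kappa(u)\ra
=\sum_j\la\rho,\gamma_j^\vee\ra\big(-\la\alpha_{i_j},\kappa(u)\ra-n_j\big)
\]
is a sum of non-negative terms. It is invariant under conjugation by $H(\bK_{>0})$. For every reduced word we have
\begin{equation}\label{eq:defect}
-\la\alpha_{i_j},\kappa(u)\ra-\delta(u)\le n_j\le-\la\alpha_{i_j},\kappa(u)\ra .
\end{equation}

\begin{lem}\label{lem:absorb}
If $\la\alpha_s,\kappa(u')-\kappa(u)\ra\ge\delta(u)$ for all $s$, then $uu'$ and $u'u$ have the same Lusztig degrees as $u$.
\end{lem}

\begin{proof}
The element $u'$ is a product of factors $x_s(c)$ with $c>0$ and $\deg c\le-\la\alpha_s,\kappa(u)\ra-\delta(u)$. To multiply $u$ on the right by such a factor, write $u$ in a reduced word ending with $s$. The last parameter $t_N$ becomes $t_N+c$, which has the same degree by \eqref{eq:defect}. Repeat for each factor. Left multiplication is symmetric.
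\end{proof}

\subsection{Configurations of decorated flags}
Let $\A=G/U$, with its right $H$-action. A generic pair $(A_1,A_2)$ is $G$-equivalent to $(hU,\overline{w}_0U)$ for a unique $h=H(A_1,A_2)\in H$.

For a generic triple, move $A_1$ to $U$ and the Borel subgroup underlying $A_2$ to $B^-$. The one underlying $A_3$ is then $u\cdot B^-$ for a unique $u=u(A_1;A_2,A_3)\in U$. It follows that
\begin{equation}\label{eq:angle}
u(A_1;A_2,A_4)=u(A_1;A_2,A_3)\,u(A_1;A_3,A_4).
\end{equation}

We recall the positive structures from \cite[\S8]{FG06} and \cite[\S6]{GS15}. Signs, including the central twist, do not affect degrees and are suppressed.
\begin{itemize}
\item[(P1)] The functions $H(A_1,A_j)$ for $2\le j\le k$, together with the Lusztig parameters of $u(A_1;A_j,A_{j+1})$ for $2\le j<k$, form a positive chart of $\Conf_k(\A)$. Cyclic rotation and forgetting a flag are positive maps.
\item[(P2)] The space $\A_{G,\Sigma}$ is birational to the fiber product of copies of $\Conf_3(\A)$, one for each triangle of $\tri$, over the invariants $H$ of the edges. The resulting positive structure is independent of $\tri$. A positive point gives a $\Gamma$-equivariant family of decorated flags $A_\xi$, indexed by the cusps, in which every positively ordered tuple is a positive configuration.
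\end{itemize}

Let $L\in\A_{G,\Sigma}(\bR^\sfT)$, and lift it to a $\bK_{>0}$-point. For cusps $\xi\ne\eta$, put
\[
h(\xi,\eta)=\deg H(A_\xi,A_\eta)\in\fa,
\]
and put $h(\xi,\xi)=0$. Then $h(\eta,\xi)=h(\xi,\eta)^*$.

A positively ordered triple $(a,\xi,\eta)$ is regarded as an \emph{angle} at $a$. We write $u(a;\xi,\eta)=u(A_a;A_\xi,A_\eta)$, and $\kappa(a;\xi,\eta)$, $\beta(a;\xi,\eta)$, $\delta(a;\xi,\eta)$ for its invariants. These invariants depend only on $L$ and are $\Gamma$-invariant. We call $\kappa$ the \emph{corner coweight}.

Replacing $A_\xi$ by $A_\xi t^\nu$ is called \emph{rescaling} by $\nu\in\fa$. It adds $\nu$ to $h(\xi,\cdot)$ and to $\kappa(\xi;\cdot,\cdot)$, and it does not change the angles at other cusps. It acts by translations in the charts (P1). We have
\begin{equation}\label{eq:cosine}
h(\xi,\eta)=h(\xi,a)+h(a,\eta)+\beta(a;\xi,\eta).
\end{equation}
Indeed, both sides transform in the same way under rescaling, so we may take the triple $(U,\overline{w}_0U,u\overline{w}_0U)$. There the identity follows by evaluating extremal matrix coefficients on $\overline{w}_0^{-1}u\overline{w}_0$.

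\begin{dfn}
The \emph{honeycomb} of a tropical triple is its class $y$ in $\Conf_3(\A)(\bR^\sfT)/\fa^3$, the quotient by rescaling. The triple is \emph{flat} if $y$ is the class of the origin.
\end{dfn}

A tropical triple is determined by its three corner coweights $\kappa_1,\kappa_2,\kappa_3$ and its honeycomb, and these data are arbitrary. By \eqref{eq:defect}, the defect at any one corner is comparable to the norm of $y$. In particular it vanishes exactly for flat triples. The rescaling rules give
\begin{equation}\label{eq:edge}
h(\xi_i,\xi_j)=\kappa_i+\kappa_j^*+\theta_{ij}(y),
\end{equation}
where $\theta_{ij}$ is homogeneous and piecewise linear.

\subsection{Potentials and the peripheral action}
Let $g_a\in\Gamma$ generate the stabilizer of a cusp $a$, with $(a,\xi,g_a\xi)$ positively ordered. The coweight $\kappa(a;\xi,g_a\xi)$ depends only on the puncture below $a$. Its coordinates are the tropical potentials of \cite{GS15}.

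Rescaling all flags over a puncture is the \emph{peripheral action}, and it shifts this coweight. Let $\cL$ be the set of points at which the coweight vanishes at every puncture. Then $\cL$ is a closed $\MC(\Sigma)$-invariant cone, and $\A_{G,\Sigma}(\bR^\sfT)$ is the product of $\cL$ with one copy of $\fa$ for each puncture.

Choose a corner and a reduced word in each triangle of $\tri$. The coordinates (P1) of all the triangles embed $\cL$ in a normed vector space. Other choices change distances by bounded factors. Constants implied by $O(\cdot)$ depend only on $G$, $\Sigma$, these choices, and later $\phi$.

From now on $L\in\cL$. Every $u(a;\xi,\eta)$ is a factor of a power of $u(a;\xi,g_a\xi)$, by \eqref{eq:angle}. Thus \eqref{eq:product} shows that
\begin{equation}\label{eq:dominant}
\text{every corner coweight lies in $\fa_+$, and every Lusztig degree is $\le0$.}
\end{equation}

\section{Tropical distances and the tripod lemma}

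\subsection{Additivity along the dual tree}
Call an angle \emph{elementary} if its three cusps are vertices of a hexagon formed by a triangle of $\ttri$ and its three neighbors. There are finitely many elementary angles modulo $\Gamma$.

\begin{lem}\label{lem:wide}
If the angle $(a;\xi,\eta)$ contains an elementary angle at $a$, then its Lusztig degrees are $O(\nL)$. Hence
\[
h(\xi,\eta)=h(\xi,a)+h(a,\eta)+O(\nL),
\]
and the same holds with $\xi$ and $\eta$ exchanged.
\end{lem}

\begin{proof}
By \eqref{eq:product}, $\la\rho,\beta(a;\xi,\eta)\ra$ is at least its value on the elementary angle, which is $O(\nL)$. This quantity equals $\sum_j\la\rho,\gamma_j^\vee\ra n_j$, and all $n_j\le0$. So each $n_j$ is $O(\nL)$. The rest follows from \eqref{eq:cosine} and its image under $*$.
\end{proof}

Choose a vertex $v_T$ of each triangle $T$ of $\ttri$, equivariantly under $\Gamma$, and put
\[
f_L(T,T')=h(v_T,v_{T'}).
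\]

\begin{lem}\label{lem:additive}
\leavevmode
\begin{enumerate}
\item If $(a,b)$ is an edge of $\ttri$, then $h(\xi,a)=h(\xi,b)+O(\nL)$ for all cusps $\xi$.
\item If $T'$ lies between $T$ and $T''$ in the dual tree, then
\[
f_L(T,T'')=f_L(T,T')+f_L(T',T'')+O(\nL).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume $\xi\ne a,b$, and let $(a,b,c)$ be the triangle of $\ttri$ on the side of $\xi$. Up to exchanging $a$ and $b$, the cusp $\xi$ lies in the closed arc cut off by $(b,c)$. The angle at $b$ between $\xi$ and $a$ then contains a corner of this triangle. Apply Lemma \ref{lem:wide} and $h(b,a)=O(\nL)$.

(2) We may assume that $T'$ lies strictly between the other two. The path enters $T'$ through an edge $(a,b)$ and leaves through an edge $(a,c)$. Choose vertices $\xi$ of $T$ and $\eta$ of $T''$ different from $a$. The angle at $a$ between them contains a corner of $T'$. Apply Lemma \ref{lem:wide}, and use (1) to change the chosen vertices.
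\end{proof}

\subsection{The tripod lemma}
Let $(\xi_1,\xi_2,\xi_3)$ be positively ordered cusps. A positively ordered triangle $(a,b,c)$ of $\ttri$ is a \emph{center} of this triple if
\[
\xi_1\in[a,b],\qquad \xi_2\in[b,c],\qquad \xi_3\in[c,a],
\]
where the intervals are closed arcs of the circle.

Centers exist. Take a finite polygon of $\ttri$ having the $\xi_i$ as vertices, and for each $i$ take its side starting at $\xi_i$. The branch point of the tripod joining these three sides in the dual tree is a center.

\begin{prop}\label{prop:tripod}
Let $v$ be a vertex of a center of $(\xi_1,\xi_2,\xi_3)$. After rescaling each $A_{\xi_i}$ by $-h(\xi_i,v)$, all tropical coordinates of $(A_{\xi_1},A_{\xi_2},A_{\xi_3})$ are $O(\nL)$. In particular,
\[
\kappa(\xi_1;\xi_2,\xi_3)=h(\xi_1,v)+O(\nL),\qquad \delta(\xi_1;\xi_2,\xi_3)=O(\nL).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:additive}(1), it suffices to treat one vertex $v$ of the center. Let $c'\in(a,b)$, $a'\in(b,c)$ and $b'\in(c,a)$ be the other vertices of the three neighboring triangles. They divide each of the three arcs into two halves. Choose a closed half containing $\xi_i$, and say that $\xi_i$ is \emph{near} the vertex of the center at the end of that half.

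Suppose first that two of the $\xi_i$ are near the same vertex, say $\xi_1$ and $\xi_2$ are near $b$. Take $v=b$. Going around the circle from $b$, we have
\[
\xi_2\le a'<c\le\xi_3\le a<c'\le\xi_1 .
\]

Otherwise, up to reflection of the picture, $\xi_1,\xi_2,\xi_3$ are near $b,c,a$ respectively. Take $v=a$. Going around from $a$, we have
\[
\xi_1\le b<a'\le\xi_2\le c<b'\le\xi_3 .
\]

In either case, consider the configuration consisting of $v$ and those $\xi_i$ that differ from $v$. It has three or four members. The displayed inequalities show that each angle at $v$ between consecutive members contains an elementary angle. By Lemma \ref{lem:wide}, its Lusztig degrees are $O(\nL)$.

After the rescaling, all $h(v,\xi_i)$ vanish and the angles at $v$ are unchanged. So all coordinates in the chart (P1) based at $v$ are $O(\nL)$. Passing to the triple $(\xi_1,\xi_2,\xi_3)$ is a positive map, whose tropicalization is homogeneous and piecewise linear. It therefore preserves this bound.
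\end{proof}

\begin{cor}\label{cor:dominant}
Every $h(\xi,\eta)$ lies within $O(\nL)$ of $\fa_+$.
\end{cor}

\begin{proof}
Take a triangle $(a,b,c)$ of $\ttri$ having $\eta$ as a vertex, labeled so that $\xi\in[a,b)$. It is a center of $(\xi,b,c)$. Thus $h(\xi,\eta)=\kappa(\xi;b,c)+O(\nL)$, and \eqref{eq:dominant} applies.
\end{proof}

\section{Chamber-valued measured laminations}

\subsection{Construction of flat points}
\begin{dfn}\label{def:chamber}
A \emph{chamber-valued measured lamination} is a $\Gamma$-invariant $\fa_+$-valued Radon measure $m$ on the oriented geodesics of the universal cover, such that
\begin{itemize}
\item its support projects to a compact geodesic lamination of $\Sigma$;
\item reversing the orientation of the geodesics sends $m$ to $m^*$.
\end{itemize}
For disjoint finite sets $X,Z$ of cusps, $m(X|Z)$ denotes the measure of the leaves having $X$ on their left and $Z$ on their right.
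\end{dfn}

Let $F$ be a minimal measured lamination and $\mu\in\fa_F$. If $F$ is oriented, $F\otimes\mu$ gives weight $\mu$ to its positively oriented leaves and $\mu^*$ to the reversed ones. If $F$ is not orientable, both orientations receive weight $\mu=\mu^*$. The following proposition makes $F\otimes\mu$ a point of $\cL$.

\begin{prop}\label{prop:construct}
For each chamber-valued measured lamination $m$ there is a unique flat point $L_m\in\cL$ such that
\[
\kappa(a;\xi,\eta)=m(a|\xi\eta),\qquad h(\xi,\eta)=m(\xi|\eta)
\]
for all angles and pairs. The map $m\mapsto L_m$ is injective and $\MC(\Sigma)$-equivariant.
\end{prop}

\begin{proof}
Assign to each triangle of $\tri$ the flat triple with the prescribed corner coweights. By \eqref{eq:edge}, its value on a side $(a,\xi)$ is
\[
m(a|\xi\eta)+m(\xi|a\eta)^*=m(a|\xi\eta)+m(a\eta|\xi)=m(a|\xi).
\]
So the triples agree on common edges and define a tropical point.

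Every triple of cusps is reached from $\ttri$ by flips inside a finite polygon. It therefore suffices to check that the assertions pass from the triangles $(1,2,3)$ and $(1,3,4)$ of a positively ordered quadrilateral to the triangle $(1,2,4)$. We have
\begin{equation}\label{eq:quad}
\kappa(1;2,3)=m(1|234)+m(14|23),\qquad \kappa(1;3,4)=m(1|234)+m(12|34).
\end{equation}
Leaves do not cross, so one of $m(14|23)$ and $m(12|34)$ is zero. By Lemma \ref{lem:absorb}, $u(1;2,4)$ has defect zero and corner coweight $m(1|234)=m(1|24)$. The values $h(1,2)$ and $h(1,4)$ are already correct. In the chart (P1), the triple $(1,2,4)$ therefore coincides with the prescribed flat triple.

A leaf separating $a$ from both $\xi$ and $g_a\xi$ would cross its translate by $g_a$. So the potentials vanish, and $L_m\in\cL$.

Equivariance is clear from the formulas. For injectivity, order the leaves crossing a geodesic $(a,b)$ from $a$ to $b$. The numbers $m(a|b\eta)$ are the measures of initial segments, and these segments separate any two distinct leaves. So they determine $m$.
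\end{proof}

\subsection{Classification of flat points}
\begin{lem}\label{lem:comparable}
If $L$ is flat and $(1,2,3,4)$ is positively ordered, then $\kappa(1;2,3)$ and $\kappa(1;3,4)$ are comparable for the order $\le$.
\end{lem}

\begin{proof}
Let $u,u'$ be the two angles. Rescale at $1$ so that $\kappa(uu')=0$. Put
\[
J=\{s\mid\la\alpha_s,\kappa(u)\ra=0\},\qquad J'=\{s\mid\la\alpha_s,\kappa(u')\ra=0\}.
\]
If the coweights are not comparable, both $J$ and $J'$ are proper subsets of $S$.

All Lusztig degrees of $u$ and $u'$ are $\le0$, so we may reduce modulo elements of negative degree. The reductions lie in the parabolic subgroups containing $B^-$ of types $J$ and $J'$. Their product lies in $B^-W_JW_{J'}B^-$.

On the other hand, $uu'$ is flat, so all its Lusztig degrees are zero. Its reduction lies in $U_{>0}(\bR)\subset B^-w_0B^-$. Hence $w_0\in W_JW_{J'}$.

For $s\notin J$ and $s'\notin J'$, this gives $(\omega_s,w_0\omega_{s'})=(\omega_s,\omega_{s'})$ for an invariant inner product. Since the root system is irreducible, the left side is negative and the right side is positive, a contradiction.
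\end{proof}

\begin{prop}\label{prop:classify}
Every flat $L\in\cL$ equals $L_m$ for some $m$.
\end{prop}

\begin{proof}
Put $n(a;\xi,\eta)=\la\rho,\kappa(a;\xi,\eta)\ra\ge0$. By Lemma \ref{lem:comparable} and \eqref{eq:product}, the corner coweight of a union of two adjacent angles equals the smaller of their corner coweights. In particular,
\begin{equation}\label{eq:minrule}
n(1;2,4)=\min\{n(1;2,3),n(1;3,4)\},
\end{equation}
and $n$ vanishes on some corner of $\tri$ at each puncture. By \eqref{eq:edge}, the sum of the values of $n$ at the two ends of a side $(\xi,\eta)$ is $\la\rho,h(\xi,\eta)\ra$.

The numbers $n$ on $\tri$ are thus the corner weights of an ordinary compactly supported measured lamination $F$ \cite{PP93,FG07}. The corner weights of $F$ also obey \eqref{eq:minrule} and the rule for sides. So for every angle, $n(a;\xi,\eta)$ is the $F$-measure of the leaves separating $a$ from $\xi$ and $\eta$.

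Fix cusps $a\ne b$, and order the leaves crossing $(a,b)$ from $a$ to $b$. Each further cusp $\eta$ defines the initial segment of leaves that separate $a$ from both $b$ and $\eta$. Assign to this segment the corner coweight at $a$ between $b$ and $\eta$, and assign $h(a,b)$ to the full set.

The assigned coweights form a chain. For cusps on opposite sides of $(a,b)$ this is Lemma \ref{lem:comparable}. For cusps on the same side it follows from \eqref{eq:product}, and for the full set from \eqref{eq:edge}. Pairing with $\rho$ gives the $F$-measures of the segments.

Since $\rho$ is strictly positive on $\fa_+\setminus\{0\}$, the increments of this chain are dominant and are bounded by a constant times the increments of $F$-measure. The segments separate leaves. Hence there is a unique $\fa_+$-valued measure $m_{ab}$, absolutely continuous with respect to $F$, with these values. We regard it as a measure on leaves oriented with $a$ on the left.

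The complement of the segment defined by $\eta$ is the segment defined by $\eta$ starting from $b$. By \eqref{eq:edge}, reversing leaves therefore sends $m_{ab}$ to $m_{ba}^*$.

Next consider the leaves crossing both $(a,b)$ and $(a,c)$. Both $m_{ab}$ and $m_{ac}$ assign to those that also cross $(a,\eta)$ the corner coweight of the smallest angle at $a$ containing $b,c,\eta$. So the two measures agree there.

It follows that the measures on the three sides of every triangle are compatible. They glue to a chamber-valued measured lamination $m$ with the corner coweights of $L$. Thus $L=L_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Part (1) is the bound on $\delta$ in Proposition \ref{prop:tripod}. Part (2) is Propositions \ref{prop:construct} and \ref{prop:classify}.

For (3), suppose that $c_n\phi_nL\to L_\infty$ with $c_n\to0$. The defect of $c_n\phi_nL$ on a fixed triple is $c_n$ times the defect of $L$ on another triple. By (1) it tends to zero. The defect on a fixed triple is a continuous function on $\cL$, so $L_\infty$ is flat.
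\end{proof}

\section{North--south dynamics}

\subsection{Words along the invariant laminations}
Fix a pseudo-Anosov class $\phi$. We use the following standard facts \cite{FLP,CB88}.
\begin{itemize}
\item[(T1)] The geodesic laminations $F^\pm$ are compact and cross each other. Every half-leaf of either one is dense in it. The complementary regions are ideal polygons containing at most one puncture.
\item[(T2)] Either both laminations are orientable or neither is. In the orientable case, all their crossings have the same sign.
\item[(T3)] Both laminations are uniquely ergodic.
\end{itemize}

A complete geodesic that does not cross $F^+$ has an end asymptotic to a leaf of $F^+$. By (T1), it then crosses $F^-$. So \emph{every complete geodesic crosses $F^+$ or $F^-$ transversely}.

A \emph{word} is the $\Gamma$-orbit of a finite oriented geodesic path in the dual tree. Its length $|w|$ is the number of steps. The oriented leaves of $F^-$ define a subshift $\Omega$ of the space of bi-infinite paths modulo $\Gamma$. A word is \emph{legal} if it occurs in $\Omega$.

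If $F^-$ is orientable, $\Omega$ has two minimal uniquely ergodic components, exchanged by reversal. Otherwise $\Omega$ itself is minimal and uniquely ergodic. To see this, apply (T1) and (T3) on the connected orientation double cover, to which a power of $\phi$ lifts as a pseudo-Anosov map.

\begin{lem}\label{lem:words}
Let $e$ be an edge of $\tri$, and let $w_n$ be the word of triangles crossed by $\phi^{-n}e$. Then $|w_n|=O(\lambda^n)$. For each fixed $k$, the number of illegal subwords of $w_n$ of length $k$, counted with position, is $o(\lambda^n)$.
\end{lem}

\begin{proof}
For a word $w$, let $|w|_\pm$ be the $F^\pm$-measure of the leaves that separate its first triangle from its last one without meeting either. This quantity can only increase when $w$ is extended. Disjoint subwords of $w_n$ give disjoint sets of leaves crossing a lift of $\phi^{-n}e$. The total measure of such leaves is
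\begin{equation}\label{eq:intersection}
i(\phi^{-n}e,F^\pm)=\lambda^{\pm n}\,i(e,F^\pm).
\end{equation}

Let $\Xi$ be the compact set of bi-infinite paths all of whose subwords occur in simple ideal arcs. A lift of a simple arc cannot cross both $(a,\xi)$ and $(a,g_a\xi)$, so these paths turn only a bounded number of times around any cusp. Each therefore determines a geodesic whose endpoints are not cusps. This geodesic crosses $F^\pm$ exactly when the path has a subword with $|w|_\pm>0$.

By compactness there are $k_0$ and $c_0>0$ such that $|w|_++|w|_-\ge c_0$ for every word of length $k_0$ occurring in a simple arc. Now \eqref{eq:intersection} gives $|w_n|=O(\lambda^n)$.

Divide the counting measure on positions in $w_n$ by $\lambda^n$, and take any weak limit $\nu$. It is a finite shift-invariant measure on $\Xi$. By \eqref{eq:intersection}, a word with $|w|_->0$ occurs a bounded number of times in $w_n$. So $\nu$ is carried by geodesics that do not cross $F^-$.

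Such a geodesic is either a leaf or is asymptotic to leaves in both directions. In the second case its path is not recurrent. By Poincar\'e recurrence, $\nu$ is carried by $\Omega$. This holds for every limit $\nu$, which proves the last assertion.
\end{proof}

\subsection{Mean distances}
Call an $\fa$-valued function $f$ on words \emph{$C$-additive} if $|f(w)|\le C$ for $|w|\le1$, and $|f(ww')-f(w)-f(w')|\le C$ for all concatenations that are words. By Lemma \ref{lem:additive}, $f_L$ is $O(\nL)$-additive.

\begin{lem}\label{lem:mean}
Let $\Omega'$ be a component of $\Omega$. There is a sequence $\epsilon(k)\to0$ such that every $C$-additive $f$ has a mean $\overline f\in\fa$ with
\[
\big|f(w)-k\overline f\,\big|\le C\,\epsilon(k)\,k
\]
for all words $w$ of length $k$ in $\Omega'$. The mean $\overline{f_L}$ is continuous and homogeneous in $L$, and lies in $\fa_+$.
\end{lem}

\begin{proof}
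Let $f_j\colon\Omega'\to\fa$ be $1/j$ times the value of $f$ on the first $j$ steps. Cut $w$ into blocks of length $j$ in each of the $j$ possible phases, and average over the phases. This shows that $f(w)/k$ differs from a Birkhoff average of $f_j$ of length $k$ by $O(C/j+Cj/k)$.

By unique ergodicity these averages converge uniformly to $\int f_j$. For fixed $j$, the functions $f_j/C$ lie in a bounded subset of a finite-dimensional space. The convergence is therefore uniform in $f$ as well.

It follows that $\int f_j$ converges to a limit $\overline f$, with error $O(C/j)$, and that the stated estimate holds. For $f=f_L$, each $\int f_j$ is continuous and homogeneous in $L$, and the convergence is uniform on bounded sets. Dominance follows from Corollary \ref{cor:dominant}.
\end{proof}

Reversing a word applies $*$ to $f_L$. So the means on the two components of $\Omega$ are exchanged by $*$ in the orientable case. In the other case, $\overline{f_L}=\overline{f_L}^{\,*}$. Fix a component $\Omega'$. Then $\overline{f_L}\in\fa_{F^+}$.

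In the orientable case, orient $F^+$ so that the leaves of $\Omega'$ cross it from left to right, using (T2). Let $M=F^+\otimes\mu$. For a legal word from $T$ to $T'$, the leaves of $F^+$ separating $v_T$ from $v_{T'}$ are those crossing the corresponding segment of $F^-$, apart from leaves that meet $T$ or $T'$. The latter have bounded measure. Hence, in both cases,
\[
\overline{f_M}=c\,\mu,
\]
where $c$ is the mean $F^+$-measure crossed per step. By (T1), $c>0$. Define
\[
P^+L=F^+\otimes\big(c^{-1}\overline{f_L}\big).
\]
This is a continuous homogeneous retraction onto $\Delta^+$. Define $P^-$ in the same way from $\phi^{-1}$.

\begin{prop}\label{prop:converge}
There is a sequence $\varepsilon_n\to0$ such that $\|\phi^nL-\phi^nP^+L\|\le\varepsilon_n\lambda^n\nL$ for all $L\in\cL$.
\end{prop}

\begin{proof}
Put $M=P^+L$, so that $\|M\|=O(\nL)$. The function $g=f_L-f_M$ is $O(\nL)$-additive, and its mean vanishes on each component of $\Omega$.

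Let $w'$ be a subword of one of the words $w_n$ of Lemma \ref{lem:words}, with either orientation. Cut it into blocks of length $k$ and a shorter remainder. Apply Lemma \ref{lem:mean} to the legal blocks, and the bound $O(k\nL)$ to the other pieces. If $N_k(n)$ counts the illegal subwords of $w_n$ of length $k$, we get
\[
|g(w')|=O(\nL)\Big(\big(\epsilon(k)+1/k\big)|w_n|+k\big(N_k(n)+1\big)\Big).
\]
Choose first $k$ and then $n$ large. By Lemma \ref{lem:words},
\begin{equation}\label{eq:small}
|g(w')|=o(\lambda^n)\,\nL,
\end{equation}
uniformly in $L$ and $w'$.

The coordinates of $\phi^nL$ on a triangle of $\tri$ are the coordinates of $L$ on a lift $(\xi_1,\xi_2,\xi_3)$ of its image under $\phi^{-n}$. Let $T$ be a center of this triple. We claim that
\begin{equation}\label{eq:legs}
h_L(\xi_i,v_T)-h_M(\xi_i,v_T)=o(\lambda^n)\,\nL .
\end{equation}

If $\xi_i$ is a vertex of $T$, the left side is $O(\nL)$. If another $\xi_j$ is a vertex of $T$, Lemma \ref{lem:additive}(1) lets us replace $v_T$ by $\xi_j$, and \eqref{eq:small} applies to the whole side $(\xi_i,\xi_j)$. In the remaining case the sides through $\xi_i$ cross $T$, and \eqref{eq:small} applies to an initial subword. This proves the claim.

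By Proposition \ref{prop:tripod}, the tropical triples of $L$ and $M$ lie within $O(\nL)$ of the origin rescaled by $(h_L(\xi_i,v_T))_i$ and $(h_M(\xi_i,v_T))_i$, respectively. Now \eqref{eq:legs} gives the result.
\end{proof}

\subsection{Non-vanishing of the means}
\begin{prop}\label{prop:nonzero}
If $P^+L=P^-L=0$, then $L=0$.
\end{prop}

\begin{proof}
The function $d=\la\rho,h\ra$ is symmetric. For positively ordered cusps $1,2,3,4$, define the \emph{mass} of the box $[1,2]\times[3,4]$ by
\[
B(1,2;3,4)=d(1,3)+d(2,4)-d(1,4)-d(2,3).
\]
It is $\Gamma$-invariant and additive under subdivision of either interval. By \eqref{eq:cosine},
\begin{equation}\label{eq:mass}
\begin{aligned}
B(1,2;3,4)&=\la\rho,\beta(1;2,4)-\beta(1;2,3)\ra,\\
B(2,3;4,1)&=\la\rho,\beta(1;2,4)-\beta(1;3,4)\ra .
\end{aligned}
\end{equation}
So masses are non-negative, by \eqref{eq:product}.

\smallskip
\emph{Step 1: all masses vanish.}
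Suppose that some box has positive mass. Repeated subdivision gives nested boxes of positive mass shrinking to a geodesic. That geodesic crosses a leaf $\ell$ of $F^+$ or $F^-$. We thus find a box $I\times J$ of mass $b>0$, with $I$ and $J$ strictly on opposite sides of $\ell$.

The endpoints of $\ell$ are not cusps, so the edges of $\ttri$ crossed by $\ell$ shrink to them. Choose two such edges with $I$ and $J$ lying between them. By minimality, the word joining these edges recurs along $\ell$ with bounded gaps. For some $c'>0$, every sufficiently long word $w$ along $\ell$ therefore contains at least $c'|w|$ disjoint copies of it.

Let $(\xi_1,\eta_2)$ and $(\xi_2,\eta_1)$ be the first and last edges crossed by $w$, with $\xi_1,\xi_2,\eta_1,\eta_2$ positively ordered. The box $[\xi_1,\xi_2]\times[\eta_1,\eta_2]$ contains at least $c'|w|$ translates of $I\times J$ with disjoint interiors. By Lemma \ref{lem:additive}(1),
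\[
c'b\,|w|\le B(\xi_1,\xi_2;\eta_1,\eta_2)=2\la\rho,f_L(w)\ra+O(\nL).
\]
So $f_L$ has nonzero mean along $F^+$ or $F^-$, contrary to the hypothesis.

\smallskip
\emph{Step 2: all coordinates vanish.}
Fix a cusp $a$. By Step 1 and \eqref{eq:mass}, $\la\rho,\beta(a;\xi,\eta)\ra$ is independent of $\xi$ and $\eta$.

Let $u_a=u(a;\xi,g_a\xi)$. Since $\kappa(u_a)=0$, the Lusztig factorization of $u_a$ contains, for every $s$, a factor $x_s(c)$ with $\deg c=0$. Hence the factorization of $u_a^N=u(a;\xi,g_a^N\xi)$ contains a reduced word for $w_0$ all of whose parameters have degree zero. By (U1) and (U2), $\la\rho,\beta(u_a^N)\ra\ge0$.

It follows that $\sum_j\la\rho,\gamma_j^\vee\ra n_j\ge0$ for every angle at $a$. By \eqref{eq:dominant}, all the $n_j$ vanish. Thus every triple is flat with zero corner coweights, and $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:converge}, applied to $\phi$ and to $\phi^{-1}$.

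The distance between the $n$-th iterates of two distinct points of $\Delta^+$ is comparable to $\lambda^n$. So (1) characterizes $P^+L$ as the unique $M\in\Delta^+$ with $\|\phi^nL-\phi^nM\|=o(\lambda^n)$. This shows that $P^+$ commutes with $\phi$ and vanishes on $\Delta^-$. The same argument applies to $P^-$.

Part (2) follows from Proposition \ref{prop:nonzero}, continuity, homogeneity, and compactness of the unit sphere of $\cL$.

For (3), suppose that $P^+L=0$, and put $L_n=\phi^nL$. Then $P^+L_n=0$, so (2) gives
\[
\|L_n\|=O(\|P^-L_n\|)=O(\lambda^{-n}\nL).
\]
Applying (1) to $L_n$, we obtain
\[
\|L-P^-L\|=\|\phi^{-n}L_n-\phi^{-n}P^-L_n\|\le\varepsilon_n\lambda^n\|L_n\|\longrightarrow0 .
\]
Thus $L=P^-L\in\Delta^-$. The other sign is symmetric.

Finally, on a compact subset of $\bP\cL\setminus\bP\Delta^-$ the ratio $\|P^+L\|/\nL$ is bounded below. Since $\phi^2$ acts on $\Delta^+$ as the scalar $\lambda^2$, part (1) gives the asserted uniform convergence.
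\end{proof}

\section{Linearization and degree growth}

\subsection{Flips near a regular lamination}
\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $M=F^+\otimes\mu$ with $\mu$ regular, and let $m$ be the corresponding measure. Consider a flip in the sequence, replacing the diagonal $(1,3)$ of a positively ordered quadrilateral by $(2,4)$. The shear of $F^+$ is nonzero, so exactly one of $m(12|34)$ and $m(14|23)$ is nonzero. We treat the first case; the second is its mirror image.

The coweight $m(12|34)$ has the form $p\mu+q\mu^*$ with $p,q\ge0$ and $p+q>0$, so it is regular. By \eqref{eq:quad}, at $M$ it equals $\kappa(1;3,4)-\kappa(1;2,3)$, and all defects vanish at $M$. By continuity and homogeneity,
\[
\la\alpha_s,\kappa(1;3,4)-\kappa(1;2,3)\ra>\delta(1;2,3)\qquad(s\in S)
\]
on an open conical neighborhood of $M$.

On this neighborhood, Lemma \ref{lem:absorb} shows that $u(1;2,4)$ and $u(1;2,3)$ have the same Lusztig degrees. By (P1), the tropical triple $(1,2,4)$ is obtained from $(1,2,3)$ by rescaling the third flag by $h(4,1)-h(3,1)$.

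We evaluate this difference by \eqref{eq:edge} in the triangle $(1,3,4)$. With superscripts indicating triangles, the result is
\begin{gather*}
y^{124}=y^{123},\qquad \kappa_1^{124}=\kappa_1^{123},\qquad \kappa_2^{124}=\kappa_2^{123},\\
\kappa_4^{124}=\kappa_3^{123}+\kappa_4^{134}-\kappa_3^{134}+(\theta_{41}-\theta_{31})(y^{134}).
\end{gather*}
The formulas for the triangle $(3,4,2)$ follow by shifting all labels by two, after shrinking the neighborhood.

Thus the flip permutes the honeycombs, up to rotation. On corner coweights it is an integer linear map plus a piecewise linear function of the honeycombs. The integer coefficients depend only on the sign of the shear of $F^+$.

Compose the finitely many flips, and identify the triangles of $\phi^{-1}\tri$ with those of $\tri$ by $\phi$. This gives the stated formula near $M$, with $\Lambda$, $\Theta$ and $\Pi$ independent of $\mu$. Take the union of the neighborhoods over all regular $\mu$.

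Suppose now that $P^+L$ has regular weight. By Theorem \ref{thm:main}, the even and odd terms of $\lambda^{-n}\phi^nL$ converge to regular points of $\Delta^+$. So $\phi^nL=(K_n,y_n)$ stays in this neighborhood for all large $n$.

If $r$ is the order of $\Pi$, then $y_n$ and $K_{n+1}-(\Lambda\otimes1)K_n$ are eventually $r$-periodic. Hence $K_n$ eventually satisfies the linear recurrence with characteristic polynomial $(z^r-1)\det(z-\Lambda)$.
\end{proof}

\subsection{Periodic points and algebraic entropy}
\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Let $\phi$ be pseudo-Anosov and let $L$ be periodic. Then $P^\pm L$ are periodic too. They vanish because $\phi^2$ scales $\Delta^\pm$ by $\lambda^{\pm2}$. By Theorem \ref{thm:main}(2), $L=0$.

A class that is not pseudo-Anosov has a power fixing an essential non-peripheral simple closed curve. Give this curve a nonzero weight $\mu=\mu^*\in\fa_+$. By Proposition \ref{prop:construct}, we obtain a nonzero periodic point.

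(2) Mapping classes act on $\A_{G,\Sigma}$ by cluster transformations, and the cluster charts belong to its positive atlas \cite{GS19}. By the Laurent phenomenon \cite{FZ02}, each coordinate of $\phi^n$ in a cluster chart is a Laurent polynomial. It also has a subtraction-free expression, so its tropicalization is the support function of its Newton polytope.

The degree of $\phi^n$ is therefore comparable to
\[
\max\big\{\|\phi^nL\|\ \big|\ L\in\A_{G,\Sigma}(\bR^\sfT),\ \nL\le1\big\}.
\]
On the peripheral factor, $\phi$ only permutes the punctures. On $\cL$, Theorem \ref{thm:main}(1) bounds $\|\phi^nL\|$ by $O(\lambda^n\nL)$. Any nonzero point of $\Delta^+$ gives the matching lower bound.
\end{proof}

\end{document}
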